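\documentclass[aps,preprint,showpacs,amsmath,amssymb]{revtex4}

\begin{document}
\title{Fragmented excited states in arbitrary traps: existence and sharp energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Self-consistent fragmented excited states of repulsive condensates are stationary states of the multi-orbital mean-field. They were found numerically by Cederbaum and Streltsov in a one-dimensional double well. We prove that every trap in one, two or three dimensions has infinitely many of them, at every repulsive coupling. Each excited min-max level of the Gross-Pitaevskii (GP) equation is accompanied by a fragmented state with between one third and one half of its excitation energy, and both constants are optimal. For two occupied and sufficiently separated wells of any shape, there is a stable fragmented state with less than half the excitation energy of every GP excited state.
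\end{abstract}
\pacs{03.75.Hh,03.65.Ge,03.75.Nt}
\maketitle

The Gross-Pitaevskii (GP) equation \cite{GP} places all bosons of a trapped condensate in one orbital. Besides the ground state it has excited stationary solutions, among them dark solitons and vortices, see, e.g., \cite{solitons}. Using a mean-field with several orbitals \cite{BMF}, Cederbaum and Streltsov \cite{CS} found excited states of another kind, in which two orbitals are macroscopically occupied and share one chemical potential. In their calculations for one-dimensional double wells, these fragmented states lay well below the GP excited states, and one of them was stable against the transfer of bosons between the orbitals. They conjectured that such states also occur in other traps and in higher dimensions.

We prove this conjecture for all traps and all repulsive couplings. We also show that the energy gained by fragmentation obeys sharp bounds which depend neither on the trap, the dimension nor the coupling. As in \cite{CS}, the particle number is large and the states are those of the mean-field. Stability means a local minimum of the mean-field energy. No statement about exact many-body eigenstates is implied.

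Consider $N$ bosons in $d\le3$ dimensions with the pair interaction $\lambda_0\delta(\vec r_i-\vec r_j)$, and let $N\to\infty$ at fixed $\lambda=\lambda_0N>0$. The one-particle Hamiltonian is $h=-\frac12\nabla^2+V$. By a trap we mean any locally bounded $V\ge0$ which tends to infinity at infinity. The eigenvalues of $h$ are $\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$. The GP energy per particle and the GP equation for a normalized orbital read
\begin{equation}
e[w]=\langle w|h|w\rangle+\frac\lambda2\int|w|^4,\qquad
\{h+\lambda|w|^2\}\,w=\mu\,w. \tag{1}
\end{equation}
Orbitals belong to the space $Q$ with norm $\langle w|h+1|w\rangle^{1/2}$, and $\|\cdot\|$ denotes the $L^2$ norm. We use two standard facts. First, $Q$ is compactly embedded in $L^2$ and in $L^4$. Second, for $0\le U\in L^2$ the operator $h+U$ has discrete spectrum and a nondegenerate, strictly positive ground state \cite{RS}.

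We recall what these facts imply for the GP problem, cf.\ \cite{LSY}. By compactness, $e$ has a minimizer $\varphi_0\ge0$, with energy $e_0$ and chemical potential $\mu_0$. Being nonnegative, it is the ground state of $h+\lambda\varphi_0^2$. Thus
\[
L=h+\lambda\varphi_0^2-\mu_0\ge0
\]
has $\varphi_0$ as its only zero mode, with a gap above it. For any solution $w$ of (1) and any normalized $f$,
\begin{equation}
e[f]-e[w]=\langle f|\,h+\lambda|w|^2-\mu\,|f\rangle+\frac\lambda2\int\big(|f|^2-|w|^2\big)^2. \tag{2}
\end{equation}
Putting $w=\varphi_0$ shows that the minimizer is unique up to a phase. All other solutions, real or complex, are called GP excited states. For these, $\mu$ is not the lowest eigenvalue of $h+\lambda|w|^2$, since otherwise (2) would make $w$ a minimizer. In particular, $\varphi_0$ is the only positive solution. The same conclusions hold if $V$ is replaced by $V+U$.

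In the multi-orbital mean-field \cite{BMF,CS} the wavefunction is a symmetrized product with $n_i$ bosons in the orbital $\phi_i$, where $\phi_1,\dots,\phi_M$ are orthonormal. We set $u_i=(n_i/N)^{1/2}\phi_i$ and $\rho=\sum_i|u_i|^2$. For large $N$ the energy per particle is
\begin{equation}
{\cal E}=\sum_i\langle u_i|h|u_i\rangle+{\cal E}_{\rm int},\qquad
{\cal E}_{\rm int}=\frac\lambda2\int\rho^2+\lambda\sum_{i<j}\int|u_i|^2|u_j|^2. \tag{3}
\end{equation}
Varying orbitals and occupations together amounts to varying the $u_i$ subject to
\begin{equation}
\sum_i\|u_i\|^2=1,\qquad \langle u_i|u_j\rangle=0\quad(i\ne j). \tag{4}
\end{equation}
If no $u_i$ vanishes, these constraints are independent, and the stationary points obey
\begin{equation}
\{h+2\lambda\rho-\lambda|u_i|^2\}\,u_i=\mu\,u_i+\sum_{j\ne i}\Lambda_{ij}u_j \tag{5}
\end{equation}
with a Hermitian matrix $\Lambda$. For $M=2$ these are Eqs.~(6) of \cite{CS} together with the condition of equal chemical potentials imposed there. For $M=1$ we recover (1). Taking scalar products with $u_i$, and then summing over $i$, gives
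\begin{equation}
\mu=\langle\phi_i|\,h+2\lambda\rho-\lambda|u_i|^2\,|\phi_i\rangle={\cal E}+{\cal E}_{\rm int}. \tag{6}
\end{equation}

Following \cite{CS}, a solution of (4) and (5) with $M\ge2$ nonvanishing $u_i$ is called a self-consistent $M$-fold fragmented state. Its one-body density matrix has the $M$ macroscopic eigenvalues $N\|u_i\|^2$. It is always an excited state, because completing the square as in (2) gives
\begin{equation}
{\cal E}-e_0=\sum_i\langle u_i|L|u_i\rangle+\frac\lambda2\int(\rho-\varphi_0^2)^2+\lambda\sum_{i<j}\int|u_i|^2|u_j|^2, \tag{7}
\end{equation}
and two orthogonal orbitals cannot both be zero modes of $L$.

Let us recall what has been learned since \cite{CS}. At finite $N$, fragmented ground states have been computed in multi-well traps, including three-dimensional ones \cite{wells,SC}. Fragmented metastable states have been found for attractive condensates \cite{attr}, and excited states in double wells have been computed with multiconfigurational methods \cite{MC}. Rigorous work has treated ground states in distant wells \cite{RSp} and the density matrices and dynamics of given fragmented states \cite{rig}. We know of no existence theorem for the fragmented solutions of (5) in a general trap, and of no general bound relating their energies to the GP levels.

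To state the main result we need to label these levels. Let $S$ be the set of real normalized functions in $Q$. For $k\ge1$, let $\Gamma_k$ consist of the nonempty compact sets $A=-A\subset S$ which admit no odd continuous map into $\mathbb R^k\setminus\{0\}$. For an even functional $P$ put
\begin{equation}
c_k(P)=\inf_{A\in\Gamma_k}\,\max_{g\in A}P[g],\qquad e_k=c_k(e). \tag{8}
\end{equation}
This is the Lusternik-Schnirelmann form of the min-max principle, and each $e_k$ is the energy of a real GP excited state, as recalled below. By definition, every $A\in\Gamma_k$ contains a function orthogonal to any $k$ given real functions. By the Borsuk-Ulam theorem, the unit sphere of a $(k+1)$-dimensional subspace belongs to $\Gamma_k$. Therefore
\begin{equation}
\epsilon_k\le e_k\le\epsilon_k+C_k\lambda,\qquad e_k>e_0, \tag{9}
\end{equation}
where $C_k$ is independent of $\lambda$. The last inequality follows from (2) and the gap of $L$. We shall show the following.

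(I) {\it For every trap, every $\lambda>0$ and every $k\ge1$ there is a self-consistent two-fold fragmented state whose energy ${\cal E}_k$ satisfies}
\begin{equation}
\tfrac13\,(e_k-e_0)\;<\;{\cal E}_k-e_0\;<\;\tfrac12\,(e_k-e_0). \tag{10}
\end{equation}
{\it In particular, there are infinitely many fragmented states with distinct energies.}

The difficulty is that every GP solution is also a stationary point of the two-orbital energy, with one orbital empty. A variational construction must avoid all of these. We take real orbitals and pass to
\[
f=u_1+u_2,\qquad g=u_1-u_2 .
\]
The constraints (4) become $\|f\|=\|g\|=1$. Thus $f$ and $g$ range independently over $S$, and the occupations are $n_{1,2}/N=\frac12(1\pm\langle f|g\rangle)$. Since $\frac12(f^4+g^4)=u_1^4+6u_1^2u_2^2+u_2^4$ and $4u_1u_2=f^2-g^2$, the energy (3) becomes
\begin{align}
{\cal E}(f,g)&=\tfrac12\big(e[f]+e[g]\big)-\frac\lambda{16}\int(f^2-g^2)^2 \tag{11}\\
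&=\tfrac12\langle f|h|f\rangle+\tfrac12\langle g|h|g\rangle+\frac{3\lambda}{16}\int(f^4+g^4)+\frac\lambda8\int f^2g^2. \tag{12}
\end{align}

The substitution itself is familiar. It decouples two real fields whose cross coupling is three times their self-coupling, the case of the exact domain wall of \cite{Mal}. That a linear transformation can remove the off-diagonal multipliers at equal chemical potentials is indicated in \cite{CS}. Formally, (12) describes a miscible mixture, and the states we construct correspond to its dark-antidark solitons, known from numerical and experimental work \cite{dad}. Normalized solutions of coupled equations with one positive and one nodal component were obtained for small masses on bounded domains in \cite{Liu}. Here no smallness is needed.

At fixed $g$, the $f$-dependent part of $2{\cal E}$ is a GP energy with coupling $3\lambda/4$ and additional potential $\lambda g^2/4$. Denote its minimum by $G[g]$ and its unique positive minimizer by $f_g$. We eliminate $f$ and work with the even functional
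\[
J[g]=\min_{f\in S}{\cal E}(f,g)=\tfrac12\langle g|h|g\rangle+\frac{3\lambda}{16}\int g^4+\tfrac12G[g].
\]
If $g_n\to g$ in $L^4$, the $f_{g_n}$ are bounded in $Q$, and each of their weak limits is a nonnegative minimizer for $g$. Hence $f_{g_n}\to f_g$ in $L^4$. Using each of two minimizers as a trial function for the other problem gives
\[
\frac\lambda4\int(\tilde g^2-g^2)f_{\tilde g}^2\;\le\;G[\tilde g]-G[g]\;\le\;\frac\lambda4\int(\tilde g^2-g^2)f_g^2 .
\]
It follows that $J$ is continuously differentiable, with $J'[g]=\{h+\frac{3\lambda}4g^2+\frac\lambda4f_g^2\}g$. At a stationary point of $J$ on $S$, the functions $f=f_g$ and $g$ therefore solve
\begin{equation}
\Big\{h+\frac{3\lambda}4f^2+\frac\lambda4g^2\Big\}f=\mu_ff,\qquad
\Big\{h+\frac{3\lambda}4g^2+\frac\lambda4f^2\Big\}g=\mu_g\,g. \tag{13}
\end{equation}
Half the sum and half the difference of these equations are (5), with $\mu=\frac12(\mu_f+\mu_g)$ and $\Lambda_{12}=\frac12(\mu_f-\mu_g)$. If one orbital is empty, then $g=\pm f$, and (13) makes $f$ a positive solution of (1). This forces $g=\pm\varphi_0$. Consequently, {\it every stationary point of $J$ other than $\pm\varphi_0$ is a self-consistent fragmented state.}

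Next we compare $J$ with the GP energy. For all $g\in S$ other than $\pm\varphi_0$,
\begin{equation}
\tfrac13\big(e[g]-e_0\big)<J[g]-e_0\le{\cal E}(\varphi_0,g)-e_0<\tfrac12\big(e[g]-e_0\big), \tag{14}
\end{equation}
while all four members vanish at $\pm\varphi_0$. The upper bound is (11) with $f=\varphi_0$. It is strict because $g^2=\varphi_0^2$ would imply $e[g]=e[|g|]=e_0$. For the lower bound let $p=f^2-\varphi_0^2$ and $q=g^2-\varphi_0^2$. From (2) and (11),
\[
{\cal E}(f,g)-e_0=\tfrac12\langle f|L|f\rangle+\tfrac12\langle g|L|g\rangle+\frac\lambda{16}\int(3p^2+2pq+3q^2).
\]
We subtract one third of $e[g]-e_0=\langle g|L|g\rangle+\frac\lambda2\int q^2$ and find
\[
{\cal E}(f,g)-e_0-\tfrac13\big(e[g]-e_0\big)
=\tfrac12\langle f|L|f\rangle+\tfrac16\langle g|L|g\rangle+\frac\lambda{48}\int(3p+q)^2 .
\]
All three terms on the right are nonnegative, and the second is positive for $g\ne\pm\varphi_0$. This proves (14).

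To produce stationary points we use the following standard result \cite{Struwe}. Let $P$ be even, continuously differentiable and bounded below on $S$. Assume the Palais-Smale condition: a sequence along which $P$ is bounded and its derivative on $S$ tends to zero has a convergent subsequence. Then the set $K$ of stationary points at the level $c=c_k(P)$ is nonempty and compact. Moreover, for each neighborhood $O$ of $K$ there are arbitrarily small $\delta>0$ and odd continuous maps $S\to S$ which do not increase $P$ and which send $\{P<c+\delta\}$ into $\{P<c-\delta\}\cup O$.

The functional $J$ satisfies the Palais-Smale condition. A sequence $g_n$ as above is bounded in $Q$, and $J'[g_n]-\mu_ng_n\to0$ in the dual space $Q^*$ with bounded multipliers $\mu_n$. Along a subsequence the $\mu_n$ converge, and $g_n$ and $f_{g_n}$ converge in $L^2\cap L^4$. The cubic terms then converge in $L^{4/3}\subset Q^*$. Hence $(h+1)g_n$ converges in $Q^*$, which means that $g_n$ converges in $Q$. The same argument applies to $e$. We now define
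\[
{\cal E}_k=c_k(J).
\]
By (14), it obeys (10) with non-strict inequalities. By (9) it exceeds $e_0$, so it is the energy of a fragmented state, and it tends to infinity with $k$.

It remains to show strictness. Let $P$ be as above, and let $\tilde P\le P$ be even and continuous, with $\tilde P<P$ on $K$. Then $P-\tilde P>\kappa>0$ on a neighborhood $O$ of $K$. Choose $\delta<\kappa$ and apply the odd map to a set $A\in\Gamma_k$ on which $P<c+\delta$. The image belongs to $\Gamma_k$, and on it $\tilde P<\max(c-\delta,\,c+\delta-\kappa)<c$. Thus $c_k(\tilde P)<c_k(P)$. We apply this with $(\tilde P,P)=(\frac13(e-e_0),\,J-e_0)$ and with $(\tilde P,P)=(J-e_0,\,\frac12(e-e_0))$. In both cases $c>0$, so $K$ excludes $\pm\varphi_0$ and (14) gives $\tilde P<P$ on $K$. This completes the proof of (I).

If the trap has a mirror symmetry, one can also minimize $J$ over odd $g$. By uniqueness $f_g$ is then even, so $J'[g]$ is odd and the minimizer solves (13). This fragmented state has $n_1=n_2$. By (14), its excitation energy is strictly between one third and one half of that of the lowest odd GP state, the dark soliton.

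The constant $\frac12$ is reached at weak coupling.

(II) {\it In every trap, $({\cal E}_k-e_0)/(e_k-e_0)\to\frac12$ as $\lambda\to0$. For small $\lambda$ the energy ${\cal E}_1$ is below that of all GP excited states, real or complex. No fragmented state, with any number of orbitals, lies below ${\cal E}_1$ by more than $O(\lambda)$.}

Indeed, (12) gives $J[g]\ge\frac12(\epsilon_0+\langle g|h|g\rangle)$, and so ${\cal E}_k\ge\frac12(\epsilon_0+\epsilon_k)$. Together with (9), (10) and $e_0=\epsilon_0+O(\lambda)$, this yields ${\cal E}_k=\frac12(\epsilon_0+\epsilon_k)+O(\lambda)$ and the first claim. For the other two it suffices to consider states with ${\cal E}\le\epsilon_1$. The Sobolev inequality gives $(\int\rho^2)^{1/2}\le C\sum_i\langle u_i|h+1|u_i\rangle$, so ${\cal E}_{\rm int}\le\lambda\int\rho^2=O(\lambda)$ uniformly in the state and in $M$. Hence ${\cal E}=\mu-O(\lambda)$ by (6). A GP excited state has $\mu\ge\epsilon_1$, because $\mu$ is a higher eigenvalue of $h+\lambda|w|^2\ge h$. A fragmented state has
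\[
2\mu\ge\langle\phi_1|h|\phi_1\rangle+\langle\phi_2|h|\phi_2\rangle\ge\epsilon_0+\epsilon_1
\]
by (6) and orthonormality. This proves (II). The optimality of $\frac13$ is shown below, once separated wells have been discussed.

We turn to stability. The two bounds in (14) give a criterion which involves only the GP energy.

(III) {\it Let $w$ be a real GP excited state in any trap. Suppose that on every path in $S$ from $w$ to $\pm\varphi_0$ the excitation energy $e-e_0$ reaches $\frac32(e[w]-e_0)$. Then there is a fragmented state with ${\cal E}-e_0<\frac12(e[w]-e_0)$ which is a local minimum with respect to the occupations and the two real orbitals.}

To see this, let $\Omega$ be the connected component containing $w$ of the open set $\{e-e_0<\frac32(e[w]-e_0)\}$. It does not contain $\pm\varphi_0$. By (14), $J-e_0$ exceeds $\frac12(e[w]-e_0)$ on the boundary of $\Omega$ and is below this value at $w$. Ekeland's principle \cite{Ek} therefore gives a minimizing sequence for $J$ in $\Omega$ along which the derivative tends to zero. By the Palais-Smale condition a subsequence converges to a minimizer $g\in\Omega$. The pair $(f_g,g)$ is fragmented and minimizes ${\cal E}$ on the open set $S\times\Omega$, as claimed.

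For separated wells we can say more, allowing for complex orbitals and any number of fragments. Consider traps $V_s$ and points $\vec y_1,\dots,\vec y_M$, $M\ge2$, whose mutual distances diverge as $s\to\infty$. We assume that $V_s(\vec r+\vec y_a)$ converges locally uniformly to a trap $V^a(\vec r)$, and that
\begin{equation}
V_s(\vec r)\ge W\big(\min_a|\vec r-\vec y_a|\big) \tag{15}
\end{equation}
for a fixed increasing function $W$ which tends to infinity. The wells may differ in depth and shape. The potential of \cite{CS} is of this type, with $s=x_0$ and the limiting wells $x^2/2$ and $x^2/2+\Delta$.

The limiting problem lives on $M$ disjoint copies of $\mathbb R^d$, with $h_*=\bigoplus_a(-\frac12\nabla^2+V^a)$. Let $\eta=\sum_a\eta_a\ge0$ minimize its GP energy, where $\eta_a$ is the part in well $a$. Its energy and chemical potential are $e_*$ and $\mu_*$. We assume that all wells are occupied, i.e., that all $\eta_a\ne0$. The lowest one-particle level of an occupied well is below $\mu_*$. That of an empty well is at least $\mu_*$, or else moving a little mass into it would lower the energy. The assumption thus holds for every $\lambda>0$ if these levels coincide. Since $\mu_*\to\infty$ with $\lambda$, it holds for arbitrary wells once $\lambda$ is large enough.

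(IV) {\it Fix $\lambda$ such that all wells are occupied. For large $s$ there is an $M$-fold fragmented state which is a local minimum with respect to all occupations and complex orbitals. Its excitation energy tends to zero, whereas the energy barrier around it stays bounded away from zero. For any fixed $M'>M$ and large $s$, it remains a local minimum when $M'$ orbitals are allowed. If $M=2$, then for large $s$ its energy satisfies}
\begin{equation}
{\cal E}-e_0<\tfrac12\big(e[w]-e_0\big) \tag{16}
\end{equation}
{\it for every GP excited state $w$, real or complex.}

The proof follows the method of Kohn and Sternberg \cite{KS}, in which local minima are inherited from a limiting functional. Suppose that $\langle v_s|h+1|v_s\rangle$ is bounded as $s\to\infty$. Along a subsequence, the translates $v_s(\cdot+\vec y_a)$ converge to functions $v^a$, weakly in $H^1$ and locally in $L^2$. By (15), the mass farther than $t$ from all $\vec y_a$ is $O(1/W(t))$. Hence $v_s-\sum_av^a(\cdot-\vec y_a)\to0$ in $L^2$, and by interpolation also in $L^4$. We express this by writing $v_s\to v$. Scalar products and quartic integrals converge under this limit. Lower semicontinuity on large disjoint balls gives $\liminf\langle v_s|h|v_s\rangle\ge\langle v|h_*|v\rangle$. Below we pass to subsequences without comment.

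For a trial state, cut off $\eta_a$ smoothly at a radius which grows sufficiently slowly with $s$, restore its norm, and place it at $\vec y_a$. The resulting functions $\tilde\eta_a$ have disjoint supports, and
\[
{\cal E}[\tilde\eta_1,\dots,\tilde\eta_M]=e\Big[\sum_a\tilde\eta_a\Big]\to e_* .
\]
Together with lower semicontinuity this shows that $e_0\to e_*$.

Now take any configurations obeying (4), with a fixed number of orbitals, for which $\limsup{\cal E}\le e_*$. Their limit satisfies (7) with $e_*$, $\eta$ and $L_*=h_*+\lambda\eta^2-\mu_*$ in place of $e_0$, $\varphi_0$ and $L$. Each $\eta_a$ is a nonnegative zero mode of $L_*$, and hence the ground state in its own well. Thus $L_*\ge0$, and its kernel is spanned by the $\eta_a$. All three terms in (7) must vanish, which gives
\begin{equation}
u_i\to\sum_ac_{ia}\eta_a,\qquad\sum_i|c_{ia}|^2=1,\qquad c_{ia}c_{ja}=0\quad(i\ne j). \tag{17}
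\end{equation}
In the limit, each well belongs entirely to one orbital. For a single orbital, (17) shows in particular that $\varphi_0\to\eta$.

Allow $M'\ge M$ orbitals, put $\tilde\eta_i=0$ for $i>M$, and define
\[
D(u)=\sum_i\big\|\,|u_i|-\tilde\eta_i\big\|,\qquad D_0=\tfrac12\min_a\|\eta_a\| .
\]
Along a sequence obeying (17), $D$ tends to zero if well $a$ belongs to orbital $a$ for every $a$. Otherwise its limit is at least $2D_0$. There is therefore a $B>0$ such that ${\cal E}\ge e_*+B$ on $\{D=D_0\}$ for all large $s$. By compactness, ${\cal E}$ attains its minimum on $\{D\le D_0\}$. The trial state shows that this minimum tends to $e_*$. The minimizer thus has $D\to0$ and is a local minimum, surrounded by a barrier of at least $B-o(1)$. Its first $M$ orbitals are occupied. Its occupied orbitals solve (5), and $\mu\to\mu_*$ by (6).

The additional orbitals are exactly empty for large $s$. Suppose instead that $u_j\ne0$ along a sequence, for some $j>M$. By (6),
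\[
\mu\ge\Big\langle\phi_j\Big|\,h+2\lambda\sum_{i\le M}|u_i|^2\,\Big|\phi_j\Big\rangle .
\]
Then $\phi_j$ has a normalized limit $\phi$, and
\[
\mu_*\ge\langle\phi|h_*+2\lambda\eta^2|\phi\rangle\ge\mu_*+\lambda\int\eta^2|\phi|^2 .
\]
This is impossible because $\eta>0$. The minimum values for $M$ and $M'$ orbitals therefore agree, and an $M$-orbital minimizer is also an $M'$-orbital one. The analogous vanishing of a third occupation was observed numerically for finite-$N$ ground states in \cite{SC}.

Finally, let $M=2$ and suppose that (16) fails along a sequence, so that there are GP excited states $w$ with $e[w]\le2{\cal E}-e_0\to e_*$. By (17), $w\to c_1\eta_1+c_2\eta_2$ with $|c_a|=1$, and the chemical potential $\mu_w$ tends to $\mu_*$. Orthonormal eigenfunctions of $H=h+\lambda|w|^2$ with eigenvalues at most $\mu_w$ converge to orthonormal zero modes of $L_*$. For large $s$ there are thus at most two of them. Since $\mu_w$ is not the lowest eigenvalue of $H$, it is the second one and is nondegenerate. We may therefore take $w$ real, with $c_1=1$ and $c_2=\pm1$.

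The positive ground state of $H$ is orthogonal to $w$ and converges to a normalized nonnegative combination of $\eta_1$ and $\eta_2$. This excludes $c_2=1$, so $w\to\eta_1-\eta_2$. The configuration $(f,g)=(\varphi_0,w)$ then has $u_1\to\eta_1$ and $u_2\to\eta_2$, and it lies in $\{D\le D_0\}$ for large $s$. By minimality and (14),
\[
{\cal E}-e_0\le{\cal E}(\varphi_0,w)-e_0<\tfrac12\big(e[w]-e_0\big),
\]
contrary to our supposition. This proves (IV).

Separated wells also show that the constant $\frac13$ in (10) is optimal for the levels ${\cal E}_k$. Take $V_s=\frac12\min_{a=1,2}|\vec r-\vec y_a|^2$, and let first $s\to\infty$ and then $\lambda\to0$. Let $\chi$ be the oscillator ground state, $\epsilon=d/2$ its energy, and $I=\int\chi^4$. In a single well the GP minimizer tends to $\chi$ in $L^4$ as the coupling vanishes. A fraction $m$ of the bosons in one well therefore has the minimal energy $\epsilon m+\frac12\lambda Im^2+o(\lambda)$, uniformly in $m$. It follows that
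\[
e_*=\epsilon+\tfrac14\lambda I+o(\lambda).
\]
Every $A\in\Gamma_1$ contains a function orthogonal to $\chi(\cdot-\vec y_1)$. If its limit has the fraction $m$ in the first well, this part costs at least $(\epsilon+1)m$. Hence
\[
\liminf_{s\to\infty}e_1\ge\min_{0\le m\le1}\big\{\epsilon+m+\tfrac12\lambda I(1-m)^2\big\}-o(\lambda)
=\epsilon+\tfrac12\lambda I-o(\lambda).
\]
To bound ${\cal E}_1$, let $A$ be the unit circle spanned by cut-off copies of $\chi$ in the two wells. If $g\in A$ has the well populations $\frac12(1\pm z)$, choose $f\in A$ with populations $\frac12(1\mp z/3)$. Then (11) tends to $\epsilon+\frac14\lambda I(1+z^2/3)$, uniformly for $|z|\le1$, and so $\limsup{\cal E}_1\le\epsilon+\frac13\lambda I$. Altogether,
\[
\limsup_{s\to\infty}\frac{{\cal E}_1-e_0}{e_1-e_0}\le\frac{\lambda I/12+o(\lambda)}{\lambda I/4-o(\lambda)}\longrightarrow\frac13\qquad(\lambda\to0).
\]

It should be kept in mind that the levels $e_k$ need not exhaust the GP spectrum. Vortices, or nodal states in deep multi-well traps, can lie below $e_1$. We have established the comparison with {\it all} GP excited states in the regimes of (II) and (IV), and do not assert it for every trap and coupling. Result (IV) is asymptotic in the separation and does not certify the particular parameters computed in \cite{CS}, whereas (I) covers them. Whether every trap has states with more than two fragments remains open.

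In conclusion, every repulsive trapped condensate in up to three dimensions has infinitely many self-consistent fragmented excited states. Level by level, they require between one third and one half of the GP excitation energy. The upper value is approached at weak coupling in any trap, and the lower one in distant wells. At weak coupling, and in occupied and sufficiently separated double wells, a fragmented state lies below all GP excited states. In the double wells this state is also stable.

\end{document}
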